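# Blow-ups of the plane with polyhedral Mori cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the blow-up of the projective plane at $n$ distinct points in arbitrary position, over an algebraically closed field of any characteristic. We prove that for $n$ larger than an absolute constant the following are equivalent: the Mori cone of $X$ is finite polyhedral; the Cox ring of $X$ is finitely generated; $-K_X$ is big; the points belong to one of three explicit series. Over $\mathbb C$, every other sufficiently large set of points gives infinitely many exceptional curves. For an arbitrary surface, we show that the centres of a blow-up at distinct points with polyhedral Mori cone lie on a curve of bounded degree. For many points in linearly general position in $\mathbb P^r_{\mathbb C}$, $r\ge3$, we show that the Cox ring is finitely generated only when the points lie on a rational normal curve.

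## 0. Introduction

Let $FPMC$ be the class of non-singular projective surfaces with finite polyhedral Mori cone. Nikulin [N2] proved that complex surfaces of this class are bounded once three invariants are fixed: the Picard number $\rho\ge3$, and the maxima $\delta_E$ of $-C^2$ and $p_E$ of $p_a(C)$ over the exceptional curves $C$. He proposed to treat these surfaces as the counterpart of arithmetic hyperbolic reflection groups, and raised the problem of classifying them.

The finiteness theory of those groups has a second half: they do not exist in large dimension [V]. For surfaces the literal analog is false [N2, Example 1.2]. Here we find what replaces it for the blow-ups $X_Z$ of the plane at finite sets $Z$ of distinct points.

Our main result (Theorem 1.1) is the following. *If $|Z|$ exceeds an absolute constant, then $X_Z$ has finite polyhedral Mori cone if and only if its Cox ring is finitely generated, and if and only if $-K_{X_Z}$ is big. This happens for exactly three series of sets $Z$, each lying on a line or a conic up to at most five points.* Nothing is assumed about the position of the points or the characteristic.

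Testa, Várilly-Alvarado and Velasco [TVV], and independently Chen and Schnell, proved that a rational surface with big $-K$ has finitely generated Cox ring. The paper [TVV] also lists the sets $Z$ for which $-K$ is big and effective. What is new here is the converse.

Earlier necessary conditions assume an effective pluri-anticanonical divisor or a given fibration ([N2], [LH], [T], [AL]), or concern very general points ([Na], [O]). For arbitrary points the classification was open; see [RS, Sect. 2.4] and [GMMP]. The difficulty is that special points can carry unexpected exceptional curves of unbounded degree. Already for $\rho=10$ there are polyhedral examples of every Halphen index [N2, Example 1.4.1].

The key step is to play two facts against each other. A polyhedral nef cone of large dimension has no "wide parts" (Lemma 1.1). On the other hand, finitely many open conditions on the points force a wide part, because the genus formula controls all curves of large degree (Lemma 1.3). Points on a cubic are handled by Nikulin's theorem on narrow parts [N1].

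The proof of Lemma 1.1 uses two classical devices for spherical codes: projection from a cap, and the polynomial method of [DGS]. Spherical codes were applied to negative curves in [CS] and to right-angled polyhedra in [K].

In Example 1.2 we show that the points must be numerous and distinct. Our constant is effective but enormous, and the sets below it remain unclassified. In Theorem 1.2 we show that over $\mathbb C$ polyhedrality can be weakened to finiteness of the set of exceptional curves.

In Sect. 2 we replace the plane by an arbitrary surface. In Sect. 3 we prove a converse to the theorem of Castravet and Tevelev [CT] on blow-ups of $\mathbb P^r$.

## 1. Blow-ups of the plane with finite polyhedral Mori cone

Surfaces are non-singular and projective over an algebraically closed field. An *absolute* constant does not depend on this field. We write $V^+(X)$ for the half of the cone $x^2>0$ in $\mathrm{NS}(X)\otimes\mathbb R$ that contains the ample classes. We write $\mathrm{Exc}(X)$ for the set of *exceptional* curves, that is, irreducible curves of negative square. A *$(-2)$-curve* is an irreducible curve $R$ with $R^2=-2$ and $K\cdot R=0$. The genus formula gives
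$$-C^2\le K_X\cdot C+2 \tag{1.1}$$
for every irreducible curve $C$.

We write $X\in FPMC$ if the closed Mori cone $\overline{\mathrm{NE}}(X)$ is generated by finitely many rays. Such a surface has the following standard properties.

**(P1)** If $\rho(X)\ge3$, then $\mathrm{Exc}(X)$ is finite and generates $\overline{\mathrm{NE}}(X)$. The inequalities $x\cdot C\ge0$, $C\in\mathrm{Exc}(X)$, define a polyhedron $\mathcal M(X)$ of finite volume in the hyperbolic space $V^+(X)/\mathbb R_{>0}$.

**(P2)** If $\rho(X)\ge3$ and $f\neq0$ is nef with $f^2=0$, then the exceptional curves orthogonal to $f$ span $f^\perp$.

**(P3)** If $X\to Y$ is a birational morphism of surfaces, then $Y\in FPMC$.

Indeed, $\overline{\mathrm{NE}}(X)$ contains $V^+(X)$, so its only supporting hyperplane at a boundary point $f\ne0$ with $f^2=0$ is $f^\perp$. Hence $f$ is interior to a facet. All extremal rays therefore have negative square, and such rays are spanned by exceptional curves. This gives (P1) and (P2). For (P3), push the cone forward.

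For a finite set $Z\subset\mathbb P^2$, let $X_Z$ be the blow-up, $H$ the class of a line, and $E_p$ the curve over $p\in Z$. Call $Z$ *polyhedral* if $X_Z\in FPMC$. By (P3), subsets of a polyhedral set are polyhedral. Also, take three non-collinear points of a polyhedral set $Z$ and the quadratic transformation centred at them. By (P3), it maps the points of $Z$ lying off the three sides of this triangle to a polyhedral set.

**Basic example 1.1.** Consider the following three series of non-empty sets $Z$.

(i) All points but at most one lie on a conic, possibly reducible.

(ii) All points but at most four lie on a line.

(iii) All points lie on a line except five points $p_0,\dots,p_4$, and $p_0$ is the intersection of the two distinct lines $p_1p_2$ and $p_3p_4$.

In each case $-K$ is big (compare [TVV, Theorem 4.3]). To see this, we find a nef class $F$ with $F^2=0$ and $-K\cdot F=2$ such that $D=-2K-F$ is effective. Then $D+tF$ is big for large $t$, and hence so is $D+F$.

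In case (i), take $F=H-E_p$, where $Z\setminus\{p\}$ lies on a conic. A set of type (ii) that is not of type (i) has four points off the line, no three of them collinear. Take for $F$ the class of conics through them. In case (iii), let $L,L_1,L_2$ be the strict transforms of the three lines, and take $F=L_1+L_2+2E_{p_0}$. This is the class of conics through $p_1,\dots,p_4$, and $D=2L+L_1+L_2$.

**Theorem 1.1.** *There is an absolute constant $n_0$ such that for every finite set $Z\subset\mathbb P^2$ with $|Z|\ge n_0$ the following are equivalent:*

*(a) $X_Z\in FPMC$;*

*(b) the Cox ring of $X_Z$ is finitely generated;*

*(c) $-K_{X_Z}$ is big;*

*(d) $Z$ belongs to one of the series (i), (ii), (iii).*

*Proof.* We have just seen that (d) implies (c). A rational surface with big $-K$ has finitely generated Cox ring [TVV, Theorem 2.9], so (c) implies (b). Clearly (b) implies (a). It remains to deduce (d) from (a). We begin with a statement about all surfaces.

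**Lemma 1.1.** *There is an absolute constant $N_0$ with the following property. If $X\in FPMC$ and $N=\rho(X)-1\ge N_0$, then for every $h\in V^+(X)$ there is $C\in\mathrm{Exc}(X)$ with*
$$h\cdot C<N^{-1/3}\sqrt{-h^2\,C^2}.$$

*Proof.* Put $r=N^{-1/3}$, and let $e_i$ be the classes of the exceptional curves, scaled so that $e_i^2=-1$. Suppose that the set
$$\Omega=\{h\in V^+(X)\mid h^2=1,\ h\cdot e_i\ge r\text{ for all }i\}$$
is not empty. Each of its points is the centre of a ball of fixed radius in $\mathcal M(X)$. Since $\mathcal M(X)$ has finite volume, $\Omega$ is compact. Fix an ample class $A$ and choose $h\in\Omega$ with $h\cdot A$ maximal.

The space $h^\perp$ is Euclidean of dimension $N$ for the product $\langle x,y\rangle=-x\cdot y$. Write
$$e_i=a_i\Big(h+\frac{v_i}{t_i}\Big),\qquad a_i=h\cdot e_i,\qquad t_i=\frac{a_i}{\sqrt{1+a_i^2}}\ge\frac r{\sqrt2},$$
where $v_i\in h^\perp$ is a unit vector. The inequalities $e_i\cdot e_j\ge0$ become
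$$\langle v_i,v_j\rangle\le t_it_j\qquad(i\ne j). \tag{1.2}$$

Let $u$ be a uniformly random unit vector of $h^\perp$. For a fixed unit vector $v$, let $\sigma(x)$ be the probability that $\langle u,v\rangle>x$. The density of $\langle u,v\rangle$ is proportional to $(1-x^2)^{(N-3)/2}$. Since $1-(x+t)^2\le(1-x^2)e^{-t^2}$ for $0\le x\le1$ and $t\ge0$, we have
$$\sigma(x+t)\le\sigma(x)\,e^{-(N-3)t^2/2}\qquad(x,t\ge0). \tag{1.3}$$

For a given $u$, consider the $v_i$ with $\langle u,v_i\rangle>t_i$. By (1.2), their projections to $u^\perp\cong\mathbb R^{N-1}$ have negative pairwise products, so there are at most $N$ of them. Averaging over $u$ gives $\sum_i\sigma(t_i)\le N$. By (1.3),
$$\sum_i\sigma(2t_i)\le N e^{-(N-3)r^2/4}. \tag{1.4}$$

Next let $J=\{i\mid a_i<2r\}$, $M=|J|$, $s=1/(2\sqrt N)$ and $g_{ij}=\langle v_i,v_j\rangle$. For large $N$ and distinct $i,j\in J$ we have $g_{ij}\le4r^2\le s$. Summing over all $i,j\in J$,
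$$\sum g_{ij}^3=\Big|\sum v_i^{\otimes3}\Big|^2\ge0,\qquad \sum g_{ij}^2\ge \frac{M^2}N.$$
The second inequality holds because $(g_{ij})$ has trace $M$ and rank at most $N$. The polynomial
$$P(x)=(x-s)(x+2s)^2=x^3+3sx^2-4s^3$$
is non-positive for $x\le s$. Hence
$$M^2N^{-3/2}=M^2\Big(\frac{3s}N-4s^3\Big)\le\sum P(g_{ij})\le MP(1)\le4M.$$
Thus $M\le4N^{3/2}$, and (1.3) gives
$$\sum_{i\in J}\sigma(t_i/10)\le4N^{3/2}e^{-(N-3)r^2/400}. \tag{1.5}$$

The right sides of (1.4) and (1.5) tend to $0$ as $N\to\infty$. So for large $N$ there is a unit vector $u$ with $|\langle u,v_i\rangle|\le2t_i$ for all $i$, and $|\langle u,v_i\rangle|\le t_i/10$ for $i\in J$. Put $h^\pm=(\sqrt{17}\,h\pm u)/4$. Then $(h^\pm)^2=1$ and
$$h^\pm\cdot e_i=\frac{a_i}4\Big(\sqrt{17}\mp\frac{\langle u,v_i\rangle}{t_i}\Big).$$
This is at least $a_i/2\ge r$ for $i\notin J$, and at least $a_i\ge r$ for $i\in J$. So $h^\pm\in\Omega$. But $h^++h^-=\frac{\sqrt{17}}2h$, which contradicts the maximality of $h\cdot A$. ∎

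We next need to choose points of a given set that avoid finitely many special curves. Fix an irreducible plane curve $\Gamma$, distinct points $q_1,\dots,q_a$ off $\Gamma$ (possibly $a=0$), and an integer $s$. For a tuple $p=(p_1,\dots,p_s)$ of distinct points of $\Gamma$, let $Y_p$ be the blow-up of the plane at all the $q_l$ and $p_i$. A list of non-negative integers $(d;n_l;m_i)$ defines on each $Y_p$ a class
$$\alpha=dH-\sum n_lE_{q_l}-\sum m_iE_{p_i}.$$
Call $\alpha$ *avoidable* if one of the following holds:

(1) $\alpha$ is not effective on some $Y_p$;

(2) $\alpha^2\le-2$, and $m_i-m_j=1$ for some $i,j$.

**Lemma 1.2.** *Let $\mathcal A$ be a finite set of avoidable classes. There is a constant $c$, depending only on $s$ and the lists in $\mathcal A$, such that every finite set $T\subset\Gamma$ with $|T|>c\deg\Gamma$ contains a tuple $p$ for which no class of $\mathcal A$ is represented by an irreducible curve on $Y_p$.*

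*Proof.* We first interchange two points, a device familiar from Szemberg's work on Seshadri constants [Sz]. Let $\alpha$ satisfy (2) and be an irreducible curve on some $Y_p$. The class $\alpha'=\alpha+E_{p_i}-E_{p_j}$ has $\alpha\cdot\alpha'=\alpha^2+1<0$. If $\alpha'$ were effective, then $\alpha'-\alpha=E_{p_i}-E_{p_j}$ would be effective, which is false. So $\alpha$ is not effective once $p_i$ and $p_j$ are interchanged. Discarding the classes that are never irreducible curves, we may assume that all classes in $\mathcal A$ satisfy (1).

Choose a tuple witnessing (1) for each class. Take an affine chart containing these tuples, $T$, and the $q_l$. The class $\alpha$ is effective exactly when a certain homogeneous linear system has a non-zero solution. The unknowns are the coefficients of a polynomial of degree at most $d$, and the entries are polynomials of degree at most $d$ in the coordinates of the points. By (1), some minor of size equal to the number of unknowns is not identically zero on $\Gamma^s$.

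Let $\Phi$ be the product of one such minor for each $\alpha$ and of the differences $x(p_i)-x(p_j)$, $i<j$, where $x$ is a coordinate that is non-constant on $\Gamma$. Its degree is bounded by a constant $c$ as in the statement. It is not identically zero on $\Gamma^s$, since $\Gamma^s$ is irreducible. By Bézout's theorem we can choose $p_1,p_2,\dots$ in $T$ one after another so that $\Phi$ stays non-zero as a function of the remaining points. ∎

**Lemma 1.3.** *There is an absolute constant $c_1$ such that a polyhedral set on an irreducible plane curve $\Gamma$ of degree $e\ge4$ has at most $c_1e$ points.*

*Proof.* Fix an integer $k\ge\max(N_0,30)$, and put $D=26k^2$. Let $Z\subset\Gamma$ be polyhedral with $|Z|/e$ large. On a blow-up at nine points, put $\theta=-K$. We apply Lemma 1.2 with $a=0$, $s=9$, and two kinds of classes.

First take the classes with $\alpha^2=-2$, $\alpha\cdot\theta=0$ and $d\le D$. For these, $\sum_{i<j}(m_i-m_j)^2=18$. The $m_i$ are not all equal, so at least eight terms of this sum are non-zero, and one of them must equal $1$. Thus (2) holds.

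Second take the classes of lines through at least four of the points, of conics through at least seven, and of cubics with multiplicities $2,1,\dots,1$ in any order. These satisfy (2), except for the line and the conic through all nine points, which satisfy (1). Since $\theta$ is effective, an irreducible curve negative on $\theta$ has degree at most $3$, and so lies in one of these classes.

We obtain nine points of $Z$ on whose blow-up $Y$ the class $\theta$ is nef and every $(-2)$-curve has degree greater than $D$. Let $F\in|\theta|$. The corresponding plane cubic meets $\Gamma$ in at most $3e$ points, so we can choose $k$ more points $q_1,\dots,q_k\in Z$ off this cubic. Let $X$ be the blow-up of $Y$ at them. By (P3), both $X$ and $Y$ are in $FPMC$. On $X$ put
$$h=\lambda\theta+H-3k\sum_{j=1}^kE_{q_j},$$
where $\lambda>0$ is chosen so that $h^2=6\lambda+1-9k^3$ equals $100k^2$. We claim that
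$$h\cdot C\ge\tfrac3{10}\sqrt{-h^2\,C^2}\qquad\text{for all }C\in\mathrm{Exc}(X). \tag{1.6}$$
This contradicts Lemma 1.1, because $(k+9)^{-1/3}<3/10$.

For $C=E_{q_j}$, (1.6) is an equality. Otherwise $C$ is the strict transform of a curve $B\subset Y$. Let $\mu_j$ be the multiplicity of $B$ at $q_j$, and put $b=\theta\cdot B\ge0$ and $\nu=-C^2$. By (1.1),
$$\nu\le\sum\mu_j-b+2. \tag{1.7}$$

**Case 1.** *Suppose that $b=0$.* By the Hodge Index Theorem and the genus formula, $B^2$ is $-2$ or $0$. We show that $H\cdot B>D$. For $B^2=-2$ this is how $Y$ was chosen.

If $B^2=0$, then $B\sim l\theta$ for some $l>0$. Since $C^2<0$, the curve $B$ passes through some $q_j$. Hence $B\neq lF$, and these two divisors span a pencil. By (P2), $Y$ has a $(-2)$-curve $R$. As $R\cdot\theta=0$, a member of the pencil through a point of $R$ contains $R$. So $H\cdot B\ge H\cdot R>D$.

Since $p_a(B)\le1$, all $\mu_j\le2$. Therefore $h\cdot C>D-6k^2=20k^2$, while $\nu\le2k+2\le4k^2$. This gives (1.6).

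**Case 2.** *Suppose that $b\ge1$.* Put $\Sigma=\sum(\mu_j-bk)^2$. The class $C-\frac b3h$ is orthogonal to $\theta$, so its component in $\mathrm{NS}(Y)\otimes\mathbb R$ has non-positive square. Thus $(C-\frac b3h)^2\le-\Sigma$, that is,
$$\tfrac{2b}3\,h\cdot C\ge\tfrac{100}9b^2k^2+\Sigma-\nu.$$
From (1.7) and the inequality $2y\le y^2+1$ for $y=\mu_j-bk$, we get
$$2\nu\le2bk^2+\Sigma+k+2\le\Sigma+5b^2k^2.$$
It follows that
$$\tfrac{2b}3\,h\cdot C\ge4b^2k^2+\nu\ge4bk\sqrt\nu.$$
So $h\cdot C\ge6k\sqrt\nu$, which gives (1.6). ∎

For cubics we use Nikulin's theorem on narrow parts ([N1, Appendix, Theorem 1]; compare [N2, Lemma 1.1]). It says that a finite convex polyhedron of finite volume in a hyperbolic space of dimension $N\ge2$ has $N+1$ facets whose normal vectors $e_i$ are linearly independent and satisfy $2(e_i\cdot e_j)\le62\sqrt{e_i^2e_j^2}$.

**Lemma 1.4.** *There is an absolute constant $c_2$ such that a polyhedral set on an irreducible cubic $\Gamma$ has at most $c_2$ points.*

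*Proof.* Dropping at most one point, we may assume that our set $T$ consists of smooth points of $\Gamma$. We may also assume $|T|\ge10$. Let $X$ be the blow-up at any ten points of $T$. The strict transform $\tilde\Gamma\sim-K$ has square $-1$. Every other exceptional curve is a $(-2)$-curve or a curve $E$ with $E^2=K\cdot E=-1$.

For such an $E$, the effective divisor $E+\tilde\Gamma$ has square $0$. So $x\cdot E=x\cdot(E+\tilde\Gamma)>0$ for every $x\in K^\perp\cap V^+(X)$. Hence the facet of $\mathcal M(X)$ orthogonal to $\tilde\Gamma$ is a nine-dimensional polyhedron of finite volume cut out by the $(-2)$-curves alone.

The theorem on narrow parts gives ten linearly independent $(-2)$-curves with pairwise intersections at most $62$. Their Gram determinant is bounded. So they generate a sublattice of $K^\perp$ whose index is at most an absolute constant $I$. The restriction map $\varphi:K^\perp\to\mathrm{Pic}^0(\Gamma)$ kills every $(-2)$-curve and sends $E_p-E_{p'}$ to $p-p'$. Thus all differences of points of $T$ have order at most $I$.

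If $\mathrm{Pic}^0(\Gamma)$ is an elliptic curve, the multiplicative group, or the additive group in characteristic $0$, it follows that $|T|\le I^3$.

There remains the additive group in characteristic $\ell>0$, and then $\ell\le I$. Blow up any nine points of $T$. The class $\theta=-K$ is nef, and by (P2) there are eight $(-2)$-curves independent in the negative definite lattice $\theta^\perp/\mathbb Z\theta$. By Hadamard's inequality their Gram determinant is at most $2^8$, so they generate a sublattice of index at most $16$. Therefore $|\varphi(\theta^\perp)|\le16\ell\le\ell^5$. So no seven points of $T$ are affinely independent over $\mathbb F_\ell$, and $|T|\le\ell^5\le I^5$. ∎

**Lemma 1.5.** *If a polyhedral set $Z$ has more than $c_2+6$ points on a smooth conic $Q$, then it has at most one point off $Q$.*

*Proof.* Suppose that $p,p'\in Z\setminus Q$ are distinct, and choose $p''\in Z\cap Q$ off the line $pp'$. The quadratic transformation centred at $p,p',p''$ maps $Q$ to an irreducible cubic. The sides of the triangle contain at most six points of $Q$. This contradicts Lemma 1.4. ∎

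**Lemma 1.6.** *There is an absolute constant $c_3$ with the following property. If a polyhedral set $Z$ has more than $c_3$ points on a line $L$, then:*

*(a) any five points of $Z\setminus L$ contain at least two collinear triples;*

*(b) $Z\setminus L$ does not contain the six intersection points of four lines in general position.*

*Proof.* (a) Suppose that five points contain at most one collinear triple. Then three of them form a triangle whose sides miss the other two. (If there is a collinear triple, take one of its points and the two points outside it.) The quadratic transformation centred at this triangle maps $L$ to a smooth conic, and the other two points to points off this conic. This contradicts Lemma 1.5.

(b) Suppose that $Z\setminus L$ contains the six intersection points of lines $L_1,\dots,L_4$. Let $Y$ be the blow-up at them and at three points of $Z\cap L$ off these lines. For $\theta=-K_Y$ we have
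$$2\theta\sim2\tilde L+\tilde L_1+\dots+\tilde L_4.$$
All five components are $(-2)$-curves, so $\theta$ is nef. This divisor is not twice a member of the non-empty system $|\theta|$, so $\dim|2\theta|\ge1$.

Any other $(-2)$-curve $R$ therefore lies in a member of $|2\theta|$ and has degree $d\le6$. It is also orthogonal to $\tilde L$ and to each $\tilde L_i$. So $R$ has equal multiplicities at opposite vertices of the quadrilateral, say $y_1,y_2,y_3$, with $\sum y_i=d$. Its multiplicities $m_1,m_2,m_3$ at the points of $L$ satisfy $\sum m_i=d$. The equation $R^2=-2$ becomes
$$2\sum(y_i-d/3)^2+\sum(m_i-d/3)^2=2.$$
If $3\nmid d$, both sums are at least $2/3$, so both equal $2/3$. If $3\mid d$, the first sum is an even integer, so it is $0$ and the second is $2$. In either case two of the $m_i$ differ by $1$.

Thus $R$ belongs to a fixed finite set of avoidable classes. By Lemma 1.2, for large $c_3$ we can choose the three points so that no such $R$ exists. Then $Y$ has only five $(-2)$-curves, while $\theta^\perp$ has rank $9$. This contradicts (P2). ∎

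We now finish the proof of Theorem 1.1. Let $Z$ be polyhedral with $n=|Z|$ large. It lies on a curve of degree $\lfloor\sqrt{2n}\rfloor$. So some irreducible component $\Gamma$ of this curve satisfies
$$|Z\cap\Gamma|\ge\sqrt{n/2}\,\deg\Gamma. \tag{1.8}$$
By Lemmas 1.3 and 1.4, $\Gamma$ is a conic or a line. If it is a conic, then $Z$ is of type (i) by Lemma 1.5.

Let $\Gamma$ be a line, and put $Z'=Z\setminus\Gamma$. If $|Z'|\le4$, then $Z$ is of type (ii). Assume that $|Z'|\ge5$.

Suppose that a line $M$ contains four points of $Z'$. If two points $u,v\in Z'$ lay off $M$, they would contradict Lemma 1.6(a) together with three points of $Z'\cap M$ off the line $uv$. So at most one point of $Z$ lies off $\Gamma\cup M$, and $Z$ is of type (i).

Suppose finally that no four points of $Z'$ are collinear. Three collinear triples then need at least six points, so any five points of $Z'$ contain exactly two such triples. Any six points would contain $6\cdot2/3=4$ collinear triples, with each point on exactly two of them. This is excluded by Lemma 1.6(b). So $|Z'|=5$, and $Z$ is of type (iii). This proves Theorem 1.1. ∎

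**Example 1.2.** The points must be numerous. The blow-up at the nine flexes of a smooth complex cubic has finitely generated Cox ring [T, Theorem 5.2], but $-K$ is not big. Next take the vertices of a triangle and $2$, $3$ and $5$ more points on its three sides. These $13$ points give a big $-K$ [TVV, Theorem 4.3] and belong to none of our series. So $n_0\ge14$.

The points must also be distinct. If infinitely near points are allowed, there are rational surfaces of arbitrarily large Picard number with finitely generated Cox ring and non-big $-K$; see [HP].

Over $\mathbb C$ the theorem can be strengthened, at the price of a non-effective constant.

**Theorem 1.2.** *There is a constant $n_1$ such that every finite set $Z\subset\mathbb P^2_{\mathbb C}$ with $|Z|\ge n_1$ either belongs to one of the series (i), (ii), (iii), or gives a surface $X_Z$ with infinitely many exceptional curves.*

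*Proof.* We first recall a known fact (compare [LH]): if $\mathrm{Exc}(X_Z)$ is finite, $|Z|\ge2$ and $-K$ is effective, then $X_Z\in FPMC$. Indeed, otherwise the open cone defined by $x\cdot C>0$, $C\in\mathrm{Exc}(X_Z)$, meets the boundary of $V^+$. Choose $x$ in this intersection with $K\cdot x\ne0$. The class $x$ is nef, so $K\cdot x<0$. Since $\overline{\mathrm{NE}}=\overline{V^+}+\sum\mathbb R_{\ge0}C$, the class $x$ spans an extremal ray. By [Mo], a $K$-negative extremal ray of square zero forces $\rho=2$, a contradiction.

Finiteness of $\mathrm{Exc}$ passes to birational contractions. Lemmas 1.4–1.6 used (P1) and (P2) only for surfaces with effective $-K$. So these lemmas hold for all sets with finite $\mathrm{Exc}(X_Z)$. Let $Z$ be such a set, with $|Z|$ large, and choose $\Gamma$ as in (1.8). If $\deg\Gamma\le3$, we conclude as before. Assume $\deg\Gamma\ge4$. We show that $|Z|$ is bounded.

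For $s=8$, the following classes are avoidable: lines through at least three points, conics through at least six, and cubics through all eight with a double point at one of them. So by Lemma 1.2, $Z$ contains points $p_1,\dots,p_8$ whose blow-up is a Del Pezzo surface. The cubics through them form a pencil of irreducible curves, at most $12$ of them singular.

Call a smooth member $F$ of this pencil a *torsion member* if all $p_i-p_1$ are torsion in $\mathrm{Pic}^0(F)$. Suppose that a smooth member $F$ contains a ninth point of $Z$. On the blow-up at the nine points, the $(-2)$-curves are disjoint from $\tilde F$ and span $\tilde F^\perp$ by (P2). So $F$ is a torsion member. By Lemma 1.4, it is now enough to prove the following lemma. ∎

**Lemma 1.7.** *The number of torsion members is bounded independently of $p_1,\dots,p_8$.*

*Proof.* We use the relative Manin–Mumford theorem of Gao and Habegger [GH, Theorem 1.1], which for products of elliptic curves is due to Kühne. Let $\mathcal G\to B$ be an abelian scheme of relative dimension $g$ over a smooth irreducible quasi-projective complex variety. Let $\tau$ be a section whose multiples are Zariski dense in $\mathcal G$. The theorem says that if $\tau$ takes torsion values on a Zariski dense subset of $B$, then $\dim B\ge g$. We apply it to fibre powers, following an idea of Stoll [St].

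Suppose that the number of torsion members tends to infinity along a sequence of octuples. Passing to a subsequence, we may assume that all its subsequences are dense in the same irreducible variety $U$ of Del Pezzo octuples. Here $\dim U\le16$. Let $B$ be the variety of tuples $(u,F_1,\dots,F_{17})$, where $u$ is a smooth point of $U$ and the $F_j$ are smooth members of its pencil. Then $B$ is smooth and irreducible, and $\dim B\le33$.

The tuples in which all $F_j$ are torsion members are dense in $B$. Indeed, a proper closed subset meets the fibre over a general $u$ inside a hypersurface of bounded degree in $(\mathbb P^1)^{17}$. Such a hypersurface cannot contain a product of $17$ large sets.

Let $K_0$ be the algebraic closure of $\mathbb C(U)$. Over $K_0$ the pencil defines a rational elliptic surface with irreducible fibres. Let $\mathcal E/K_0(t)$ be its generic fibre. The seven points $p_i-p_1$ of $\mathcal E$ have the height pairing of the root lattice $A_7$, so they are independent modulo points of height zero. The group of geometric points of $\mathcal E$ modulo those of height zero is a vector space over the geometric endomorphism algebra, a field of degree at most $2$ over $\mathbb Q$. So two of the seven points, say $P$ and $Q$, are independent over this field.

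Let $\mathcal G=\prod_j\mathrm{Pic}^0(F_j)^2$, and let $\tau$ be $(P,Q)$ in each factor. Since $g=34>\dim B$, the multiples of $\tau$ are not dense. So on the geometric generic fibre $\prod\mathcal E_j^2$ there is a relation
$$\sum_j\psi_j(P,Q)=0,$$
where $\psi_j:\mathcal E_j^2\to\mathcal E'$ are homomorphisms to an elliptic curve and, say, $\psi_1\ne0$.

Let $t_j$ be the parameter of $F_j$. Take heights with respect to $t_1$ over the constant field $K_1=\overline{K_0(t_2,\dots,t_{17})}$. If all $\psi_j$ with $j\ge2$ vanish, then $\psi_1(P,Q)=0$. Otherwise $\mathcal E'$ is isogenous to some $\mathcal E_j$ with $j\ge2$. Then $\mathcal E'$ and all $\psi_j$ with $j\ge2$ are defined over $K_1$, so $\psi_1(P,Q)$ is a constant point. In both cases it has height zero. Composing $\psi_1$ with an isogeny $\mathcal E'\to\mathcal E_1$, we contradict the choice of $P$ and $Q$. ∎

## 2. Blow-ups of an arbitrary surface

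Here we extend the first half of the argument to all surfaces, again in any characteristic. For a finite subset $Z$ of a surface $S$, let $S_Z$ be the blow-up.

**Theorem 2.1.** *Let $A$ be a very ample divisor on a surface $S$. There is an integer $d_0=d_0(S,A)$ such that every finite set $Z\subset S$ with $S_Z\in FPMC$ lies on a member of $|d_0A|$. If moreover $\rho(S_Z)\ge3$, then*
$$|Z|\le d_0A^2\big(d_0^2A^2+\delta_E(S_Z)\big).$$

*Proof.* Put $a=A^2$, take a large integer $d$, and put $k=ad^2$. Let $U\subset S^k$ be the set of tuples of distinct points with the following property. For all $1\le j\le d$ and every subset $I$ of at most $aj^2$ of the points, the class $(j+1)A-\sum_{p\in I}E_p$ is ample on $S_I$.

Each of these finitely many conditions is open. Each holds when $I$ lies on a smooth irreducible member of $|jA|$. Indeed, the strict transform of this curve has non-negative square and so is nef, and adding $A$ gives an ample class by the Nakai–Moishezon criterion. Thus $U$ is open and non-empty.

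Let $X$ be the blow-up at a tuple in $U$. We show that $X\notin FPMC$ if $d$ is large. Put
$$h=(d+2)A-\sum E_p,\qquad\text{so that}\qquad 0<h^2\le8ad.$$
Let $C$ be an exceptional curve other than the $E_p$. Put $b=A\cdot C\ge1$, and let $\mu=C\cdot\sum E_p$ be its total multiplicity. The condition with $j=d$ gives $\mu\le(d+1)b$. Since a fixed multiple of $A$ minus $K_S$ is ample, (1.1) gives $-C^2\le2db$ for large $d$.

If $\mu>0$, let $I$ be the set of points on the image of $C$, so that $|I|\le\mu$. The condition with $j=\lceil\sqrt{|I|/a}\,\rceil$ gives $\mu\le(\sqrt\mu+2)b$. Hence always $\mu\le9b^2$.

If $b\ge d/18$, we use $h\cdot C\ge b$. If $b<d/18$, then $\mu\le db/2$, and so $h\cdot C\ge db/2$. In both cases $h\cdot C\ge\frac16\sqrt{-C^2}$. The same holds for the curves $E_p$. Therefore
$$h\cdot C\ge(288ad)^{-1/2}\sqrt{-h^2\,C^2}\qquad\text{for all }C\in\mathrm{Exc}(X).$$
On the other hand $N=\rho(X)-1\ge d^2$, so $N^{-1/3}\le d^{-2/3}$. For large $d$, Lemma 1.1 shows that $X\notin FPMC$. Fix such a $d$.

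Choose $d_0$ and a non-zero section $\Phi\in H^0(S,d_0A)^{\otimes k}$ vanishing on $S^k\setminus U$. If $S_Z\in FPMC$, then $\Phi$ vanishes on $Z^k$ by (P3). So the $k$-th tensor power of the restriction map from $H^0(S,d_0A)$ to $Z$ is not injective. Hence the restriction map itself is not injective, and $Z$ lies on a member of $|d_0A|$.

This member has at most $d_0a$ components. Each component $\Gamma$ has $\Gamma^2\le d_0^2a$ by the Hodge Index Theorem. Its strict transform has square at most $\Gamma^2-|Z\cap\Gamma|$ and at least $-\delta_E(S_Z)$. The last statement follows. ∎

So for blow-ups of a fixed surface at distinct points, the invariant $\rho$ in Nikulin's theorem is bounded in terms of $\delta_E$. The unbounded Picard numbers of [N2, Example 1.2] can only come from infinitely near points. The proof also shows that for large $n$ the Mori cone is non-polyhedral on a non-empty Zariski open subset of $S^n$. Unlike a statement about very general points, this has content over $\overline{\mathbb Q}$ and $\overline{\mathbb F}_p$.

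## 3. Blow-ups of projective spaces

In this section the ground field is $\mathbb C$. Let $Z=\{p_1,\dots,p_n\}$ be distinct points spanning $\mathbb P^r$, $r\ge2$, represented by vectors. The additive group of relations $\sum t_ip_i=0$ acts on $\mathbb C[x_1,\dots,x_n,y_1,\dots,y_n]$ by $y_i\mapsto y_i+t_ix_i$, fixing the $x_i$. By Nagata and Mukai [Mu], its ring of invariants is the Cox ring of the blow-up $W_Z$ of $\mathbb P^r$ at $Z$.

So Theorem 1.1 decides Hilbert's fourteenth problem for all these actions with $r=2$ and $n\ge n_0$. For $r\ge3$ we decide it for large sets in *linearly general position*, meaning that any $r+1$ of the points are independent.

**Theorem 3.1.** *For each $r\ge3$ there is $n(r)$ such that for every finite set $Z\subset\mathbb P^r$ in linearly general position with $|Z|\ge n(r)$ the following are equivalent:*

*(a) the Cox ring of $W_Z$ is finitely generated;*

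*(b) the effective cone of $W_Z$ is generated by finitely many divisors;*

*(c) $Z$ lies on a rational normal curve.*

*Proof.* That (c) implies (a) is [CT, Theorem 1.2], and clearly (a) implies (b). Assume (b), with $n=|Z|$ large.

For a subset $I\subset Z$ of $r-2$ points, let $\pi_I$ be the projection from its span to $\mathbb P^2$. The set $Z_I=\pi_I(Z\setminus I)$ consists of $n-r+2$ distinct points, no three collinear. A hypersurface of degree $d$ with multiplicity $d$ at each point of $I$ is a cone over a plane curve. So the effective cone of $X_{Z_I}$ is the section of the effective cone of $W_Z$ by the subspace of classes
$$d\Big(H-\sum_{p\in I}E_p\Big)-\sum_{p\notin I}m_pE_p.$$
Hence $Z_I$ is polyhedral. By Theorem 1.1, there is a smooth conic $Q_I$ containing the images of all points of $Z\setminus I$ but at most one. Call this point $\varepsilon(I)$ if it exists.

Only $O(n^r)$ subsets of $r+1$ points contain some $I$ together with $\varepsilon(I)$. So we can choose a subset $J$ of $r+1$ points that does not, and take it as the set of coordinate points. The other points of $Z$ have all coordinates non-zero. Let $T$ be obtained from $Z\setminus J$ by deleting the points $\varepsilon(I)$, $I\subset J$.

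For $I\subset J$, the conic $Q_I$ passes through the three coordinate points of the plane. Its equation is therefore a linear relation among the reciprocals of three coordinates. So any three rows of the matrix $\big(1/x_i(p)\big)$, $0\le i\le r$, $p\in T$, are dependent, and its rank is at most $2$. Thus $T$ lies on the image $\Gamma$ of a line under the map $x_i\mapsto1/x_i$. The curve $\Gamma$ is irreducible, has degree at most $r$, and spans $\mathbb P^r$. So it is a rational normal curve.

Suppose that some $p\in Z$ lies off $\Gamma$. Any subscheme of length four of a rational normal curve of degree at least $3$ is linearly independent. So $p$ lies on at most one secant or tangent line of $\Gamma$. Projection from a point of $T$ off this line takes $\Gamma$ to a rational normal curve of degree one less, and $p$ to a point off it. After $r-3$ such steps we have a twisted cubic and a point off it. Projection from that point gives an irreducible plane cubic.

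We have thus found a set $I$ for which $\pi_I(\Gamma)$ is an irreducible cubic. It contains at least $|T|-r$ points of $Z_I$, and all but at most one of them lie on $Q_I$. For large $n$ this contradicts Bézout's theorem. Hence $Z\subset\Gamma$. ∎
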